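\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Outn}{\Out(F_n)}
\newcommand{\ee}{\widehat{e}}
\newcommand{\Ch}{\widehat{\chi}}
\newcommand{\EE}{\widehat{E}}
\newcommand{\TT}{\widehat{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[The Euler characteristic of the moduli space of graphs: a short proof]
{The growth of the Euler characteristic of the moduli space of graphs: a short proof}
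\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borinsky and Vogtmann proved that the Euler characteristic of the moduli space of
rank $n$ graphs is asymptotic to $-e^{-1/4}(n/e)^n/(n\log n)^2$. We give a short
proof that starts from the contractibility of Outer space and rests on one contour
integral and one Cauchy estimate. It does not assume the asymptotics of the rational
Euler characteristic, but recovers them along the way.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Outn$ acts with finite stabilizers on Culler and Vogtmann's contractible
\emph{Outer space} \cite{CV}, and the quotient is the moduli space of rank $n$ graphs.
The group and the moduli space therefore share their rational Betti numbers, which are
also computed by Kontsevich's Lie graph complex \cite{Ko}. The alternating sum of these
numbers is the \emph{integral Euler characteristic} $e(\Outn)$. It was found for
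$n\leq 11$ by Morita, Sakasai and Suzuki \cite{MSS} and for $n\leq 100$ by Borinsky and
Vermaseren \cite{BVer}. Weighting each orbit of cells by the inverse order of its
stabilizer gives instead the \emph{rational Euler characteristic} $\chi(\Outn)$.

In this paper we give a short proof of the main theorem of \cite{BV23}.

\begin{theorem}[Borinsky--Vogtmann]\label{thm:main}
As $n\to\infty$,
\[
e(\Outn)\sim -e^{-\frac14}\left(\frac ne\right)^n\frac{1}{(n\log n)^2}.
\]
\end{theorem}

As usual, $\sim$ says that the quotient of the two sides tends to $1$. The proof
occupies Sections~\ref{sec:formula}--\ref{sec:asymptotics}. It also yields the growth
rate of $\chi(\Outn)$, first obtained in \cite{BV20}, in the following form.

\begin{corollary}\label{cor:ratio}
$e(\Outn)\sim e^{-\frac14}\chi(\Outn)$.
\end{corollary}

The original proof has three parts. A generating function is derived from Brown's
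formula, an equivariant version of Outer space and the theory of species. The
contribution of the identity automorphisms is imported from \cite{BV20}, where it is
analyzed by means of an implicit asymptotic expansion, the Lambert $W$-function and
results of Volkmer \cite{Vo}. The other automorphisms are then controlled by a long
sequence of estimates for sums over integer partitions
\cite[Sections~4.5--4.8]{BV23}.

We follow the same plan and use the same generating function, which we derive directly
from the cellular chains of the spine of Outer space. The main simplifications are in
the second and third parts. In Section~\ref{sec:identity} we write the contribution of
the identity as a contour integral of an elementary function. Both facts that we need
about it follow by moving the contour. In Section~\ref{sec:asymptotics} we treat all
other automorphisms at once. The generating function is an expectation over Gaussian
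variables, and we apply Cauchy's inequality \emph{before} taking this expectation, on a
circle whose radius depends on the variables (Lemma~\ref{lem:bound}). No partitions
appear. Dominated convergence then produces the constant as $\E e^{-X/2}=e^{-1/4}$,
where $X$ is normal with mean $1$ and variance $2$.

The Gaussian formalism is due to Getzler and Kapranov \cite[Section~8]{GK}. Borinsky
\cite{Bo} combined it with changes of variables to treat the commutative graph
complex, and its one-variable case is applied to $\chi(\Outn)$ in \cite{BVq}. We prove
everything that we use from these sources. Apart from Theorem~\ref{thm:spine}, only
textbook facts are assumed.

The shorter argument loses no precision. In \cite[Section~4.2]{BV23} the relative error
in Corollary~\ref{cor:ratio} is shown to be $\bigO(\log\log n/\log n)$, and is
conjectured on numerical grounds to be $-\frac{29}{32n}+\bigO(n^{-2})$.
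Section~\ref{sec:rate}, which is not needed for Theorem~\ref{thm:main}, shows that the
error has the conjectured form but a slightly different coefficient.

\begin{theorem}\label{thm:rate}
$e(\Outn)/\chi(\Outn)=e^{-\frac14}\left(1-\frac{7}{8n}+\bigO(n^{-2})\right)$.
\end{theorem}

\section{A Gaussian formula for \texorpdfstring{$e(\Outn)$}{e(Out(Fn))}}
\label{sec:formula}

\subsection{Forested graphs}

A \emph{graph} is a finite set of half-edges together with a partition into
\emph{vertices} of size at least three and an involution. The fixed points of the
involution are the \emph{leaves} and its other orbits are the \emph{edges}. A
\emph{forest} is a graph without cycles, and a \emph{tree} is a connected forest. A
\emph{forested graph} $(G,\Phi)$ is a graph $G$ without leaves together with a set
$\Phi$ of edges that contains no cycle. We use the following description of the spine
of Outer space.

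\begin{theorem}[\cite{CV}; for the cubical structure see \cite{HV} and
{\cite[Section~2]{BV20}}]\label{thm:spine}
For $n\geq1$ the group $\Out(F_{n+1})$ acts on a contractible cube complex $K$ with one
orbit of cubes for each isomorphism class $[G,\Phi]$ of connected forested graphs with
$\chi(G)=-n$. The corresponding cube is $[0,1]^\Phi$, and its stabilizer is
$\Aut(G,\Phi)$, acting by permuting the coordinates.
\end{theorem}

There are finitely many orbits, since $G$ has at most $3n$ edges. The stabilizers are
finite, so the coinvariants of $C_*(K;\Q)$ compute $H_*(\Out(F_{n+1});\Q)$. The orbit
$[G,\Phi]$ contributes a summand in degree $|\Phi|$ whose dimension is the average of
$\sign(\alpha|_\Phi)$ over $\alpha\in\Aut(G,\Phi)$. If $c(\alpha)$ is the number of
cycles of $\alpha$ on $\Phi$, then $(-1)^{|\Phi|}\sign(\alpha|_\Phi)=(-1)^{c(\alpha)}$.
Hence
\begin{equation}\label{eq:en}
e_n:=e(\Out(F_{n+1}))=\sum_{[G,\Phi]}\frac1{|\Aut(G,\Phi)|}
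\sum_{\alpha\in\Aut(G,\Phi)}(-1)^{c(\alpha)}.
\end{equation}
The terms with $\alpha=\mathrm{id}$ add up to $\chi_n:=\chi(\Out(F_{n+1}))$.

\subsection{Cycle index series}

Consider a class of finite objects $t$, each of which has a set of leaves, a set of
\emph{signed edges} and a degree. Its \emph{cycle index series} is
\[
Z=\sum_{[t]}\frac{u^{\deg t}}{|\Aut t|}\sum_{\alpha\in\Aut t}(-1)^{c(\alpha)}x^\alpha.
\]
Here $c(\alpha)$ is the number of cycles of $\alpha$ on the signed edges, and the
monomial $x^\alpha$ has one factor $x_k$ for each $k$-cycle of $\alpha$ on the leaves.
By the orbit-stabilizer theorem, $Z$ is a sum over isomorphism classes of pairs
$(t,\alpha)$, each divided by its number of automorphisms. For the same reason,
equipping the objects with an extra structure, such as a chosen vertex, multiplies the
term of $(t,\alpha)$ by the number of such structures that $\alpha$ preserves. Let
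$Z^{[k]}$ be the result of substituting $u^k$ for $u$ and $x_{ki}$ for each $x_i$.

\begin{lemma}[P\'olya \cite{Po}]\label{lem:polya}
The class of finite disjoint unions of objects, with additive degree, has cycle index
series $\Exp Z:=\exp\big(\sum_{k\geq1}Z^{[k]}/k\big)$. The term $Z^{[k]}/k$ counts
unions of $k$ objects that are permuted cyclically.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ permutes $k$ objects cyclically. Choosing one of them, say $t$,
which can be done in $k$ ways, identifies these data with the pair $(t,\alpha^k|_t)$.
Each $i$-cycle of $\alpha^k|_t$, on leaves or on edges, corresponds to a single
$ki$-cycle of $\alpha$. This gives $Z^{[k]}/k$. Any union with an automorphism splits
uniquely into such cyclic pieces, so the exponential formula applies.
\end{proof}

Give a forested graph the signed edges $\Phi$ and the degree $-2\chi(G)$, and put
$\hbar=u^2$. By \eqref{eq:en} and Lemma~\ref{lem:polya}, the series of all forested
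graphs, connected or not, is
\begin{equation}\label{eq:E}
\EE(\hbar)=\sum_{n\geq0}\ee_n\hbar^n
=\exp\Big(\sum_{k,n\geq1}\frac{e_n\hbar^{kn}}{k}\Big).
\end{equation}
Keeping only identity automorphisms gives
$\TT(\hbar)=\sum_{n\geq0}\Ch_n\hbar^n=\exp\big(\sum_{n\geq1}\chi_n\hbar^n\big)$.

\subsection{Trees}

Let $\mu$ be the M\"obius function and set
\[
v(y)=y+\frac{y^2}2-(1+y)\log(1+y)=\frac{y^3}6-\frac{y^4}{12}+\cdots,\qquad
W=-\sum_{k\geq2}\frac{\mu(k)}k\log(1+x_k).
\]
The next formula and its proof are those of \cite[Section~3]{BV23}. The idea of
counting vertices minus edges goes back to Otter \cite{Ot}.

\begin{proposition}\label{prop:trees}
The cycle index series of trees, with all edges signed and with degree zero, is
$V=v(x_1)+(1+x_1)W-\frac12x_2$.
\end{proposition}

\begin{proof}
Define a \emph{branch} to be either a single leaf, or a signed edge (the \emph{stem})
ending in a vertex that carries at least two further branches. The series $R$ of
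branches satisfies $R=x_1-(\Exp R-1-R)$. So $\Exp R=1+x_1$, and M\"obius inversion
gives $R=\log(1+x_1)-W$.

The fixed set of an automorphism of a tree is either a subtree or the midpoint of a
reversed edge. In both cases
\[
\#\{\text{fixed vertices}\}-\#\{\text{pointwise fixed edges}\}
+\#\{\text{reversed edges}\}=1.
\]
A tree with a chosen vertex is a set of at least three branches, so fixed vertices
contribute $\Exp R-1-R-\frac12(R^2+R^{[2]})$. A tree with a chosen edge is an unordered
pair of branches, neither of them a leaf, whose stems are identified. This
identification removes one cycle if both branches are preserved, and none if they are
exchanged. So pointwise fixed edges contribute $-\frac12(R-x_1)^2$ and reversed edges
contribute $\frac12(R^{[2]}-x_2)$. Altogether
\begin{align*}
V&=x_1-R-\tfrac12(R^2+R^{[2]})+\tfrac12(R-x_1)^2+\tfrac12(R^{[2]}-x_2)\\
&=x_1+\tfrac12(x_1^2-x_2)-(1+x_1)R.\qedhere
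\end{align*}
\end{proof}

\subsection{Matchings and Gaussian variables}

Let $X_1,X_2,\ldots$ be independent normal random variables, where $X_k$ has variance
$k$ and has mean $1$ for even $k$ and mean $0$ for odd $k$. Put $y_k=u^kX_k$. We will
work with formal power series in $u$ whose coefficients are polynomials in the $X_k$.
The expectation $\E$ is applied to each coefficient, and $[u^j]$ extracts the
coefficient of $u^j$.

\begin{proposition}\label{prop:gauss}
\[
\EE(u^2)=\E\exp\Big(\sum_{k\geq1}\frac{V(y_k,y_{2k},\ldots)}{ku^{2k}}\Big)
\qquad\text{and}\qquad
\TT(u^2)=\E\exp\Big(\frac{v(y_1)}{u^2}\Big).
\]
\end{proposition}

\begin{proof}
Cutting the edges outside $\Phi$ identifies a forested graph with a forest together
with a perfect matching of its leaves. If a tree with $s$ leaves is given the degree
$s-2\geq1$, then the degrees add up to $-2\chi(G)$. The series of forests is then
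$\Exp\big(u^{-2}V(ux_1,u^2x_2,\ldots)\big)$. To obtain $\EE(u^2)$ we must replace each
$x^\alpha$ in it by the number of matchings preserved by $\alpha$.

Such a matching joins each $k$-cycle of $\alpha$ either to another $k$-cycle, in one of
$k$ ways, or to itself, which can be done in one way for even $k$ and not at all for
odd $k$. These two numbers are the variance and the mean of $X_k$. By Wick's formula,
the number of matchings is therefore the expectation of $x^\alpha$ at $x_k=X_k$. This
proves the first formula. An automorphism of a forest that fixes every leaf is the
identity, so the second formula follows by setting $x_k=0$ for $k\geq2$.
\end{proof}

\section{The contribution of the identity}\label{sec:identity}

\subsection{A contour integral}

Let $S(y)=\frac12y^2-v(y)=(1+y)\log(1+y)-y$. In this subsection $\oint$ denotes
integration over a fixed small circle about $0$, and square roots on this circle are
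chosen close to $y/\sqrt2$. The second formula below is equivalent to
\cite[Proposition~3.1]{BV20}, which is proved there using group extensions.

\begin{lemma}\label{lem:contour}
We have
\begin{equation}\label{eq:residue}
\Ch_n=\frac{\Gamma(n+\frac12)}{\sqrt{2\pi}}\oint S(y)^{-n-\frac12}\frac{\dd y}{2\pi i}
\end{equation}
and, as formal power series in $u$ and $w/u$,
\begin{equation}\label{eq:shift}
\E\exp\Big(\frac{v(y_1)+wy_1}{u^2}\Big)
=\exp\Big(\frac{e^w-1-w}{u^2}+\frac w2\Big)\,\TT(u^2e^{-w}).
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\Z$ and small $w\in\C$ put
\[
I_n(w)=\frac{\Gamma(n+\frac12)}{\sqrt{2\pi}}
\oint\big(S(y)-wy\big)^{-n-\frac12}\frac{\dd y}{2\pi i}.
\]
We expand this in two ways by the binomial series
$\Gamma(\nu)(p-q)^{-\nu}=\sum_{k\geq0}\Gamma(\nu+k)p^{-\nu-k}q^k/k!$, which holds for
$|q|<|p|$. Taking $p=y^2/2$ and $q=v(y)+wy$ gives
\[
I_n(w)=\sum_{k\geq0}\frac{2^{n+k}\Gamma(n+k+\frac12)}{\sqrt\pi}\,
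[y^{2n+2k}]\frac{(v(y)+wy)^k}{k!}.
\]
Since $\E X_1^{2l}=2^l\Gamma(l+\frac12)/\sqrt\pi$ and the odd moments vanish, the left
side of \eqref{eq:shift} is $\sum_nI_n(w)u^{2n}$. Setting $w=0$ proves
\eqref{eq:residue} for all $n\in\Z$, with $\Ch_n=0$ for $n<0$.

Now substitute $1+y=e^w(1+\eta)$. Then $\dd y=e^w\dd\eta$ and
$S(y)-wy=e^wS(\eta)-(e^w-1-w)$. As $w$ is small, the contour for $\eta$ can be moved
back to the original circle. Taking $p=e^wS(\eta)$ and $q=e^w-1-w$ and using
\eqref{eq:residue} gives
\[
I_n(w)=\sum_{k\geq0}\frac{(e^w-1-w)^k}{k!}\,e^{w(\frac12-n-k)}\,\Ch_{n+k}.
\]
So the right side of \eqref{eq:shift} is also $\sum_nI_n(w)u^{2n}$.
\end{proof}

\subsection{Growth of the numbers \texorpdfstring{$\Ch_n$}{chi n}}

Set $b_n=(n/e)^n/(n\log^2n)$ for $n\geq2$, and $b_0=b_1=1$. By Stirling's formula,
\begin{equation}\label{eq:b}
b_n\sim\frac{\Gamma(n+\frac12)}{\sqrt{2\pi}\,n\log^2n}
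\sim\frac{(n-1)!}{\sqrt{2\pi n}\,\log^2n}\sim nb_{n-1}.
\end{equation}

\begin{proposition}\label{prop:chi}
$\Ch_n\sim-b_n$.
\end{proposition}

\begin{proof}
Taylor's formula gives $S(y)=y^2g(y)$ with $g(y)=\int_0^1\frac{1-s}{1+sy}\,\dd s$. On
the slit plane $\C\setminus(-\infty,-1]$, the value $g(y)$ is positive for real $y$ and
non-real otherwise. So $S^{1/2}=y\sqrt{g(y)}$, with the principal root, is holomorphic
there and vanishes only at $0$. At the point $y=-1-x$ on the upper side of the slit,
$S$ takes the value
\[
z=1+x-x\log x-i\pi x=|z|e^{-i\theta},\qquad 0<\theta<\pi,
\]
and $S^{1/2}=-\sqrt z$. The values on the lower side are the complex conjugates.
Moreover $S(y)\to1$ as $y\to-1$, and $|S(y)|\geq|y|$ for large $|y|$. For $n\geq1$ we
may therefore push the contour in \eqref{eq:residue} onto the slit, which gives
\begin{equation}\label{eq:J}
\Ch_n=-\frac{\Gamma(n+\frac12)}{\sqrt{2\pi}}\,J(n+\tfrac12),\qquad
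J(\nu)=\frac1\pi\int_0^\infty|z|^{-\nu}\sin(\nu\theta)\,\dd x.
\end{equation}
By \eqref{eq:b} it remains to show that $J(\nu)\sim1/(\nu\log^2\nu)$ as $\nu\to\infty$.

Considering $x\leq1$ and $x\geq1$ separately, we see that $|z|\geq1+x$ and
$\theta\leq\pi x$. So the integrand is bounded by $\pi\nu x|z|^{-\nu}$, and the
integral of this bound over $x\geq\nu^{-1/2}$ is $\bigO(e^{-\sqrt\nu})$. For
$x\leq\nu^{-1/2}$ substitute $x=\xi/(\nu\log\nu)$. Then
$|z|\geq1-x\log x\geq1+\xi/(2\nu)$, so
\[
\log\nu\cdot\nu x|z|^{-\nu}\leq\xi(1+\xi/6)^{-3}\qquad\text{for }\nu\geq3.
\]
For fixed $\xi>0$ we have $|z|^{-\nu}\to e^{-\xi}$ and
$\log\nu\cdot\sin(\nu\theta)\to\pi\xi$. By dominated convergence,
$\nu\log^2\nu\cdot J(\nu)\to\int_0^\infty\xi e^{-\xi}\,\dd\xi=1$.
\end{proof}

\section{The growth of \texorpdfstring{$e(\Outn)$}{e(Out(Fn))}}\label{sec:asymptotics}

In this section we express $\ee_n$ in terms of the numbers $\Ch_{n-j}$, bound the terms
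of this expression, and pass to the limit term by term. We then return to connected
graphs.

\subsection{Averaging over \texorpdfstring{$X_1$}{X1}}

From now on let $w=W(y_2,y_3,\ldots)=\frac12X_2u^2+\bigO(u^3)$ and
\begin{equation}\label{eq:h}
h=\frac w2+\frac{e^w-1-\frac12y_2}{u^2}
+\sum_{k\geq2}\frac{V(y_k,y_{2k},\ldots)}{ku^{2k}}.
\end{equation}
Both are power series in $u$ without constant term, and neither involves $X_1$. By
Proposition~\ref{prop:trees} we have $V(y_1,y_2,\ldots)=v(y_1)+wy_1+w-\frac12y_2$. So
\eqref{eq:shift} carries out the average over $X_1$ in Proposition~\ref{prop:gauss},
with the result $\EE(u^2)=\E\big(e^h\,\TT(u^2e^{-w})\big)$. This is the Gaussian form of
the formula in \cite[Section~4.4]{BV23}. Comparing coefficients gives
\begin{equation}\label{eq:sum}
\ee_n=\sum_{j=0}^n\Ch_{n-j}\,p_j(n-j),\qquad\text{where}\qquad
p_j(m)=\E\,[u^{2j}]\,e^{h-mw}.
\end{equation}
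Since $w$ begins with $\frac12X_2u^2$, the function $p_j(m)$ is a polynomial of degree
at most $j$, in which $m^j$ has the coefficient
\[
d_j=\frac{\E(-X_2/2)^j}{j!}.
\]

\subsection{Estimating the polynomials \texorpdfstring{$p_j$}{pj}}

\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $|p_j(m)|\leq C^jn^j/\sqrt{j!}$ for all $n\geq1$,
$0\leq j\leq n$ and $m\in\C$ with $|m|\leq n$.
\end{lemma}

\begin{proof}
Since $p_0=1$ we may assume $j\geq1$. Define a random variable $M\geq1$ by
$M^2=1+\sum_{k\geq2}4^{-k}X_k^2$, so that $|X_k|\leq2^kM$ for all $k\geq2$. For
$0\leq s<\frac1{2k}$ a Gaussian integral gives
$\E e^{sX_k^2}\leq(1-2ks)^{-1/2}e^{s/(1-2ks)}$. Taking $s=2\cdot4^{-k}$ and multiplying
over $k\geq2$ shows that $\E e^{2M^2}<\infty$.

Give $x_k$ the weight $k$. The series $W$, $e^W-1-\frac12x_2$ and $V$ begin in weights
$2$, $3$ and $3$, and they converge absolutely at $x_k=2^{-k}$. Hence they are
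$\bigO(s^2)$, $\bigO(s^3)$ and $\bigO(s^3)$, respectively, whenever $s\leq\frac12$ and
all their variables satisfy $|x_k|\leq s^k$. The implied constants in this proof are
absolute.

Fix values of the $X_k$ with $M<\infty$. For $u\in\C$ put $\rho=2|u|$ and
$t=\rho\sqrt M$, and suppose that $t\leq\frac18$. For $k\geq2$ and $i\geq1$ we have
\[
|y_k|\leq M\rho^k\leq t^k\qquad\text{and}\qquad|y_{ki}|\leq(M\rho^k)^i.
\]
Using $s=t$ for the first two series and $s=M\rho^k$ for the third, we get
\[
w=\bigO(t^2),\qquad\frac{e^w-1-\frac12y_2}{u^2}=\bigO(Mt),\qquad
\frac{V(y_k,y_{2k},\ldots)}{u^{2k}}=\bigO\big(M^3(4\rho)^k\big).
\]
As $4\rho\leq\frac12$, the last bounds sum over $k\geq2$ to
$\bigO(M^3\rho^2)=\bigO(M^2t^2)$. Thus there is an absolute constant $\delta>0$ such
that, on the disk $t\leq\delta$, the series $w$ and $h$ converge and satisfy
\[
|w|\leq t^2/\delta^2\qquad\text{and}\qquad|h|\leq M^2.
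\]

Now apply Cauchy's inequality on the circle $t^2=\delta^2j/n$, that is,
$|u|^2=\delta^2j/(4Mn)$. On this circle $|mw|\leq j$, so
\[
\big|[u^{2j}]\,e^{h-mw}\big|\leq\Big(\frac{4Mn}{\delta^2j}\Big)^je^{M^2+j}
\leq\Big(\frac{4e}{\delta^2}\Big)^j\frac{n^j}{\sqrt{j!}}\,e^{2M^2}.
\]
The second step uses $M^{2j}\leq j!\,e^{M^2}$ and $j^j\geq j!$. Taking expectations
finishes the proof.
\end{proof}

\begin{proposition}\label{prop:ehat}
$\ee_n\sim-e^{-\frac14}b_n$.
\end{proposition}

\begin{proof}
Write \eqref{eq:sum} as
\[
\frac{\ee_n}{b_n}=\sum_{j=0}^n\frac{\Ch_{n-j}}{b_{n-j}}\cdot
\frac{n^jb_{n-j}}{b_n}\cdot\frac{p_j(n-j)}{n^j}.
\]
For fixed $j$ the three factors tend to $-1$, $1$ and $d_j$, by
Proposition~\ref{prop:chi} and \eqref{eq:b}. The first factor is bounded. If $D$ is an
upper bound for the numbers $kb_{k-1}/b_k$, then the second factor is at most
$D^jn^j(n-j)!/n!\leq(eD)^j$, because $n!/(n-j)!\geq(n!)^{j/n}\geq(n/e)^j$. By
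Lemma~\ref{lem:bound} the $j$th term is therefore $\bigO\big((eCD)^j/\sqrt{j!}\big)$
uniformly in $n$, and this is summable. By dominated convergence,
\[
\frac{\ee_n}{b_n}\longrightarrow-\sum_{j\geq0}d_j=-\E e^{-X_2/2}
=-e^{-\frac12+\frac14}.\qedhere
\]
\end{proof}

\subsection{Connected graphs}

The last step is an instance of a principle of Wright \cite{Wr} and Bender \cite{Be}.

\begin{lemma}\label{lem:log}
Let $\sum_{n\geq1}\ell_n\hbar^n=\log\big(1+\sum_{n\geq1}f_n\hbar^n\big)$. If
$f_n=\bigO(b_n)$, then $\ell_n=f_n+o(b_n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} there is a constant $A$ with $|f_n|\leq A(n-1)!$. We have
$\sum_{i=0}^mi!\,(m-i)!\leq3\,m!$, since $\binom mi\geq m$ for $0<i<m$. By induction on
$r$, the coefficient of $\hbar^n$ in $(\sum_kf_k\hbar^k)^r$ has absolute value at most
$(3A)^r(n-r)!$. Expanding the logarithm and using \eqref{eq:b} again,
\[
|\ell_n-f_n|\leq\sum_{r=2}^n(3A)^r(n-r)!\leq(n-2)!\sum_{r\geq2}\frac{(3A)^r}{(r-2)!}
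=o(b_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ratio}]
Take $f_n=\ee_n$ in Lemma~\ref{lem:log}. Proposition~\ref{prop:ehat} gives
$\ell_n\sim-e^{-1/4}b_n$, and M\"obius inversion of \eqref{eq:E} gives
\begin{equation}\label{eq:moebius}
e_n=\sum_{k\mid n}\frac{\mu(k)}k\,\ell_{n/k}
=\ell_n+\bigO\big(n\lfloor n/2\rfloor!\big)\sim-e^{-\frac14}b_n.
\end{equation}
Hence $e(\Outn)=e_{n-1}\sim-e^{-1/4}b_n/n$, which is the theorem. Taking $f_n=\Ch_n$
instead gives $\chi_n\sim-b_n$, and the corollary follows.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

To prove Theorem~\ref{thm:rate} we keep one more term in each step of
Section~\ref{sec:asymptotics}.

\begin{proposition}\label{prop:rate}
$\ee_n/\Ch_n=e^{-\frac14}\left(1+\frac1{6n}+\bigO(n^{-2})\right)$.
\end{proposition}

\begin{proof}
By the bound in the proof of Proposition~\ref{prop:ehat}, the terms of \eqref{eq:sum}
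with $j>\log n$ add up to $\bigO(b_n/n^2)$. So let $j\leq\log n$ and $m=n-j$.

In \eqref{eq:J} put $\lambda=\log|z|\geq\log(1+x)$, and note that
$\theta\leq\pi\min(x,1)=\bigO(\lambda)$. For $r=1,2$, the $r$th derivative of
$e^{-\nu\lambda}\sin(\nu\theta)$ with respect to $\nu$ is therefore
\[
\bigO\big(\theta\lambda^{r-1}(1+\nu\lambda)e^{-\nu\lambda}\big)
=\bigO\big(\nu^{1-r}x|z|^{-\nu/2}\big).
\]
The bounds in the proof of Proposition~\ref{prop:chi}, applied with $\nu/2$, give
$\int_0^\infty x|z|^{-\nu/2}\,\dd x=\bigO((\nu\log\nu)^{-2})$. So
$J^{(r)}(\nu)=\bigO(\nu^{-r}J(\nu))$. Taylor's formula for $J$ and the identity
$\Gamma(n+\frac12)=\Gamma(m+\frac12)\prod_{i=0}^{j-1}(m+i+\frac12)$ now give
\begin{equation}\label{eq:quotient}
\frac{m^j\Ch_m}{\Ch_n}=1+j\beta_n-\frac{j^2}{2n}+\bigO\Big(\frac{j^4}{n^2}\Big),
\qquad\text{where }\beta_n=-\frac{J'(n+\frac12)}{J(n+\frac12)}=\bigO\Big(\frac1n\Big).
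\end{equation}

Write $p_j(m)=d_jm^j+d_j'm^{j-1}+\cdots$. For $j\geq1$, Lemma~\ref{lem:bound} with
$n=j$ and Cauchy's inequality on the circle of radius $j$ bound the coefficient of
$m^{j-i}$ by $C^jj^i/\sqrt{j!}$. Thus
$p_j(m)/m^j=d_j+d_j'/n+\bigO\big(n^{-2}C^jj^2/\sqrt{j!}\big)$. Multiplying by
\eqref{eq:quotient} and summing over $j$, we obtain
\[
\frac{\ee_n}{\Ch_n}=e^{-\frac14}+\beta_n\sum_{j\geq0}jd_j
+\frac1n\sum_{j\geq0}\Big(d_j'-\frac{j^2d_j}2\Big)+\bigO(n^{-2}).
\]
From $\sum_jd_j\tau^j=\E e^{-\tau X_2/2}=e^{\tau^2/4-\tau/2}$ we get $\sum_jjd_j=0$ and
$\sum_jj^2d_j=\frac12e^{-1/4}$. Next, $d_j'$ is the coefficient of $\tau^{j-1}u^2$ in
$\E\exp(h-\tau w/u^2)$. Expanding \eqref{eq:h} gives
\[
h-\frac{\tau w}{u^2}=-\frac{\tau X_2}2+\frac{(1-\tau)X_3}3\,u
+\Big(\frac{(2\tau-1)X_2^2}8+\frac{X_2}4+\frac{X_2^3}{12}+\frac{X_2X_4}4
+\frac{X_6}6\Big)u^2+\bigO(u^3).
\]
So $\sum_jd_j'$ is the expectation of $e^{-X_2/2}$ times the last bracket at $\tau=1$.
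The density of $X_2$ multiplied by $e^{-X_2/2}$ is $e^{-1/4}$ times the normal density
with mean $0$ and variance $2$. Hence $\sum_jd_j'=e^{-1/4}(\frac14+\frac16)$, and the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $f_n$ be either $\Ch_n$ or $\ee_n$, and let $\ell_n=\bigO(b_n)$ be as in
Lemma~\ref{lem:log}. By \eqref{eq:quotient} with $j=1$ and
Proposition~\ref{prop:rate}, we have $f_{n-1}=f_n/n+\bigO(b_n/n^2)$. Differentiating
the logarithm gives
\[
\ell_n=f_n-\sum_{k=1}^{n-1}\frac kn\,\ell_kf_{n-k}.
\]
The terms with $k=1,2,n-2$ are $\bigO(b_n/n^2)$. So is the sum of the terms with
$3\leq k\leq n-3$, because $\sum_{k=3}^{n-3}(k-1)!\,(n-k-1)!=\bigO((n-4)!)$. Thus
$\ell_n=f_n-f_1\ell_{n-1}+\bigO(b_n/n^2)$, and applying this twice gives
\[
\ell_n=f_n\big(1-f_1/n+\bigO(n^{-2})\big).
\]
We have $\Ch_1=\E(X_1^6/72-X_1^4/12)=-\frac1{24}$. The expansion of $h$ above gives
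$p_1(0)=\frac{25}{24}$, so $\ee_1=1$ by \eqref{eq:sum}. Together with
\eqref{eq:moebius} and Proposition~\ref{prop:rate}, this shows that
\[
\frac{e_n}{\chi_n}=e^{-\frac14}\Big(1+\Big(\frac16-1-\frac1{24}\Big)\frac1n
+\bigO(n^{-2})\Big).
\]
The coefficient of $1/n$ is $-\frac78$, and replacing $n$ by $n-1$ changes only the
error term.
\end{proof}

\end{document}
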